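\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[A Sobolev-type inequality via parallel hypersurfaces]
{A Sobolev-type inequality for nonnegatively curved hypersurfaces in
hyperbolic space via parallel hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Hu and Li. If $\Sigma$ is a
closed hypersurface with nonnegative sectional curvature in $\Hy^n$ and
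$0<2k<n-1$, then its $k$-th Gauss--Bonnet curvature satisfies
\[
\int_\Sigma L_k\geq C_{n-1}^{2k}(2k)!\,\omega_{n-1}^{\frac{2k}{n-1}}
|\Sigma|^{\frac{n-1-2k}{n-1}},
\]
with equality exactly for geodesic spheres. We replace the inverse mean
curvature flow by the explicit family of parallel hypersurfaces. Monotonicity
and rigidity both come from a linear elliptic equation on $\Sigma$. For odd
$n$, the Gauss--Bonnet--Chern theorem supplies the constant and no nonlinear
equation is involved. For even $n$, we take the constant from the conformal
Sobolev inequality of Guan and Wang, which the original proof uses in all
dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Sharp inequalities for a hypersurface $(\Sigma,g)$ in hyperbolic space $\Hy^n$
are usually proved under a condition on its principal curvatures
$\kappa_1,\dots,\kappa_{n-1}$. Three such conditions, from the weakest to the
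strongest, are:
\begin{enumerate}[(1)]
\item \emph{strict convexity}: $\kappa_a>0$ for all $a$;
\item \emph{nonnegative sectional curvature}: $\kappa_a\kappa_b\geq1$ for all
$a\neq b$;
\item \emph{h-convexity}: $\kappa_a\geq1$ for all $a$.
\end{enumerate}
Throughout, hypersurfaces are smooth, closed, connected and immersed. We write
$\omega_{n-1}$ for the area of the unit sphere $\Sp^{n-1}$ and $C_m^j$ for the
binomial coefficients. The $k$-th Gauss--Bonnet curvature of $g$ is
\begin{equation}\label{Lk}
L_k=\frac1{2^k}\,\delta^{a_1\cdots a_{2k}}_{b_1\cdots b_{2k}}\,
R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}},
\end{equation}
where $\delta$ is the generalized Kronecker symbol. The purpose of this paper
is to give a simple proof of the following theorem of Hu and Li \cite{HL}.

\begin{theo}\label{main}
Let $0<2k<n-1$, and let $\Sigma\subset\Hy^n$ be a hypersurface with nonnegative
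sectional curvature. Then
\begin{equation}\label{sob}
\int_\Sigma L_k\geq C_{n-1}^{2k}(2k)!\,\omega_{n-1}^{\frac{2k}{n-1}}
|\Sigma|^{\frac{n-1-2k}{n-1}},
\end{equation}
and geodesic spheres are the only hypersurfaces giving equality.
\end{theo}

Li, Wei and Xiong \cite{LWX} had proved \eqref{sob} for $k=1$ and star-shaped
$2$-convex hypersurfaces. Ge, Wang and Wu \cite{GWW} had proved it for all $k$
and h-convex hypersurfaces; see \cite{HLW} for another flow proof in that class.
The even mean curvature integrals and the odd quermassintegrals are positive
combinations of the integrals $\int_\Sigma L_j$, so Theorem \ref{main} leads to
Alexandrov--Fenchel inequalities for them \cite{GWW,HL}. Quermassintegral
inequalities have since been obtained in much greater generality by Luo, Wei,
Zhang and Zhou \cite{LWZZ} and by Wei and Zhang \cite{WZ}. These do not
directly give \eqref{sob}, because $\int_\Sigma L_k$ is an alternating
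combination of quermassintegrals.

As in \cite{GWW,HL}, we study the functional
\begin{equation}\label{Q}
Q_k(t)=|\Sigma_t|^{-\frac{n-1-2k}{n-1}}\int_{\Sigma_t}L_k
\end{equation}
along an expanding family $\Sigma_t$. Hu and Li use the inverse mean curvature
flow. They need Gerhardt's existence and asymptotic theory \cite{Ger}, one
maximum principle to preserve the curvature condition, a second one for the
equality case, and the Sobolev inequality of Guan and Wang \cite{GW} to bound
the limit. We let $\Sigma_t$ be the parallel hypersurface at distance $t$. This
family is explicit, a one-line identity shows that it keeps the curvature
condition, and its limit can be read off. The only point to be proved is that
$Q_k$ still decreases.

In Section 3, we show that certain quadratic forms have at most one positive
eigenvalue. For h-convex hypersurfaces this is Alexandrov's inequality for mixed
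discriminants. Under condition (2), one factor of the mixed discriminant may be
indefinite, and we give a direct induction that allows this.

In Section 4, we solve a linear elliptic equation and integrate by parts to
obtain Newton-type inequalities between curvature integrals. In Section 5, a
chain of these inequalities shows that $Q_k$ is non-increasing, and that
$Q_k'(0)<0$ unless $\Sigma$ is a geodesic sphere.

In Section 6, we bound the limit of $Q_k$. For odd $n$ the same Newton-type
inequalities reduce this to the Gauss--Bonnet--Chern theorem. For even $n$ we
quote the inequality of Guan and Wang, whose proof uses a conformal flow. It is
the only result from nonlinear analysis that we use.

The method of Section 4 goes back to the almost-Schur lemma of De Lellis and
Topping \cite{DT}, and the case $P=1$ of Proposition \ref{newton} is an
inequality of Cheng and Zhou \cite{CZ}. Shenfeld and van Handel \cite{SvH}
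combine a Bochner argument with mixed discriminants to prove the Euclidean
Alexandrov--Fenchel inequality. The closest work is that of Bi and Hu
\cite{BH}, who use an auxiliary linear equation and a polarized Reilly identity
to prove log-concavity of weighted mean curvature integrals of static convex
domains. Section 4 follows the same scheme, without a weight and with Lemma
\ref{signature} in place of G\aa rding's inequality. Parallel hypersurfaces were
used to derive other hyperbolic inequalities by Nat\'ario \cite{Nat} and by Wei
and Xiong \cite{WX}.

\section{Preliminaries}
From now on $m=n-1\geq3$, and $\Sigma$ has nonnegative sectional curvature. By
the Gauss equation, the curvature operator is diagonal in a principal frame,
with sectional curvatures $K_{ab}=\kappa_a\kappa_b-1\geq0$ for $a\ne b$. Hence
the second fundamental form is definite. We choose the unit normal $\nu$ for
which the Weingarten tensor $\W$ is positive. At a point of $\Sigma$ farthest
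from a fixed origin, comparison with a geodesic sphere gives $\W>I$. Thus the
open set
\[
U=\{\kappa_a>1\text{ for all }a\}\subset\Sigma
\]
is nonempty.

\subsection{Curvature integrals and mixed discriminants}
The mixed discriminant of $m\times m$ matrices is the symmetric multilinear form
\[
D(B_1,\dots,B_m)=\frac1{m!}\,\delta^{a_1\cdots a_m}_{b_1\cdots b_m}\,
(B_1)_{a_1b_1}\cdots(B_m)_{a_mb_m}.
\]
For diagonal matrices it is convenient to compute in the commutative algebra
\[
\mathcal R=\R[e_1,\dots,e_m]/(e_1^2,\dots,e_m^2).
\]
We identify $v\in\R^m$ with $\sum v_ae_a$, and put $\one=e_1+\dots+e_m$. For
$F\in\mathcal R$ of degree $m$, define the number $[F]$ by
$F=m!\,[F]\,e_1\cdots e_m$. Then
\[
[v_1\cdots v_m]=D(\operatorname{diag}v_1,\dots,\operatorname{diag}v_m).
\]
In particular, $[\kappa^j\one^{m-j}]$ is the normalized $j$-th mean curvature
$p_j=\sigma_j(\kappa)/C_m^j$.

We call a homogeneous element \emph{positive} if every square-free monomial of
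its degree has a positive coefficient in it. A product of positive elements of
total degree at most $m$ is positive. A \emph{rescaling} $e_a\mapsto t_ae_a$,
with all $t_a>0$, is an automorphism of $\mathcal R$. It preserves positivity
and multiplies $[\,\cdot\,]$ by $t_1\cdots t_m$.

Suppose that the curvature operator of a metric is diagonal in an orthonormal
frame, and put $K=\sum_{a\neq b}K_{ab}e_ae_b$. Then \eqref{Lk} is the sum of
$K_{a_1a_2}\cdots K_{a_{2k-1}a_{2k}}$ over all $2k$-tuples of distinct indices,
that is,
\begin{equation}\label{LK}
L_k=c_k\,[K^k\one^{m-2k}],\qquad c_k:=C_m^{2k}(2k)!.
\end{equation}
On $\Sigma$ we have $K=\kappa^2-\one^2=(\kappa-\one)(\kappa+\one)$.

For a polynomial $P(x)=\sum_j\alpha_jx^j$ of degree at most $m$, we write
\[
\av{P}=\sum_j\alpha_j\int_\Sigma p_j
=\int_\Sigma\Big[\sum_j\alpha_j\kappa^j\one^{m-j}\Big].
\]
Thus $|\Sigma|=\av{1}$ and $\int_\Sigma L_k=c_k\av{(x^2-1)^k}$. Moreover,
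\begin{equation}\label{pos}
\av{(x-1)^i(x+1)^j}>0\qquad\text{if }0\le i\leq j\text{ and } i+j\leq m,
\end{equation}
because the integrand $[K^i(\kappa+\one)^{j-i}\one^{m-i-j}]$ is nonnegative on
$\Sigma$ and positive on $U$.

\subsection{Parallel hypersurfaces}
Regard $\Hy^n$ as the hyperboloid in $\R^{n,1}$, and let $X$ be the position
vector of $\Sigma$. For $t\geq0$, the parallel hypersurface $\Sigma_t$ and its
unit normal are
\[
X_t=X\cosh t+\nu\sinh t,\qquad \nu_t=X\sinh t+\nu\cosh t.
\]
Put $J_a=\cosh t+\kappa_a\sinh t>0$. Since $d\nu=dX\circ\W$, the map $X_t$ is an
immersion with area element $J_1\cdots J_m\,d\mu$ and principal curvatures
$\kappa_a(t)=(\sinh t+\kappa_a\cosh t)/J_a$. Therefore
\begin{equation}\label{Kt}
\kappa_a(t)\kappa_b(t)-1=\frac{\kappa_a\kappa_b-1}{J_aJ_b},
\end{equation}
and $\Sigma_t$ has nonnegative sectional curvature. Applying the rescaling
$e_a\mapsto J_ae_a$ in \eqref{LK} and using \eqref{Kt}, we find
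\begin{equation}\label{Qt}
Q_k(t)=c_k\,\frac{\av{(x^2-1)^k(\cosh t+x\sinh t)^{m-2k}}}
{\av{(\cosh t+x\sinh t)^m}^{\frac{m-2k}m}},
\end{equation}
where the brackets refer to $\Sigma$ itself.

\section{Signature of mixed discriminants}
An element $F\in\mathcal R$ of degree $m-2$ defines a symmetric bilinear form
$q_F(v,w)=[Fvw]$ on $\R^m$. We call $F$ \emph{hyperbolic} if $q_F$ has at most
one positive eigenvalue, or equivalently, if $q_F$ is nonpositive on some
hyperplane. Rescalings preserve this property. We use the following standard
fact: if $F$ is hyperbolic, $q_F(w,w)\geq0$ and $q_F(w,\cdot)\not\equiv0$, then
\begin{equation}\label{perp}
q_F(w,v)=0\quad\Longrightarrow\quad q_F(v,v)\leq0.
\end{equation}
Indeed, if $q_F(v,v)>0$, then $q_F$ is negative semidefinite on the
$q_F$-orthogonal complement of $v$. This complement contains $w$, so
$q_F(w,w)\geq0$ forces $q_F(w,\cdot)\equiv0$.

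\begin{lem}\label{step}
Let $G\in\mathcal R$ have degree $m-3$, and let $\ell\in\R^m$. Suppose that
$G\ell$ and $Ge_a$ are hyperbolic and that $[G\ell^2e_a]>0$. Then
$G(\ell+te_a)$ is hyperbolic for every $t\geq0$.
\end{lem}
\begin{proof}
The linear form $v\mapsto[G\ell e_av]$ is nonzero, and it equals both
$q_{G\ell}(e_a,\cdot)$ and $q_{Ge_a}(\ell,\cdot)$. We have
$q_{G\ell}(e_a,e_a)=0$ and $q_{Ge_a}(\ell,\ell)>0$. By \eqref{perp}, both
$q_{G\ell}$ and $q_{Ge_a}$ are nonpositive on the kernel of this linear form.
Hence so is $q_{G\ell}+tq_{Ge_a}$.
\end{proof}

\begin{lem}\label{signature}
Let $m=2i+3+N$ with $i,N\geq0$. Let $w_1,\dots,w_N\in\R^m$ be positive, and let
$\lambda\in\R^m$ satisfy $\lambda_a+\lambda_b>0$ for all $a\neq b$. Then
\[
F=\lambda^i\,\one^{i+1}\,w_1\cdots w_N
\]
is positive and hyperbolic.
\end{lem}
\begin{proof}
The element $\lambda\one=\sum_{a<b}(\lambda_a+\lambda_b)e_ae_b$ is positive, and
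hence so is $F$. We prove hyperbolicity by induction on $m$. Relabel the indices
so that $\lambda_1\leq\dots\leq\lambda_m$.

Suppose first that $\lambda_2=\dots=\lambda_m$ and that each $w_s$ is a multiple
of $\one$. Then $F$ is symmetric in the indices $2,\dots,m$. On the hyperplane
$v_2+\dots+v_m=0$ we therefore have
\[
q_F(v,v)=-[Fe_2e_3]\,(v_2^2+\dots+v_m^2)\leq0,
\]
so $F$ is hyperbolic. This also settles the case $m=3$, where $F=\one$.

Now let $m\geq4$. Start from the data $(\lambda_1,\lambda_2,\dots,\lambda_2)$
and $(\min_a (w_s)_a)\one$, which satisfy the hypotheses and have just been
treated. We reach the given data by increasing one entry at a time, and the
hypotheses hold at every stage. It suffices to show that each such move keeps
$F$ hyperbolic.

Since $(\lambda+te_a)^i=\lambda^{i-1}(\lambda+ite_a)$ for $i\ge1$, a move that
changes $F$ replaces $F=G\ell$ by $G(\ell+t'e_a)$ with $t'\geq0$, where either
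\[
\ell=\lambda,\quad G=\lambda^{i-1}\one^{i+1}w_1\cdots w_N,
\qquad\text{or}\qquad
\ell=w_s,\quad G=\lambda^i\one^{i+1}\prod_{s'\neq s}w_{s'}.
\]
In both cases $G\ell^2$ is a product of copies of $\lambda\one$ and positive
vectors, so $[G\ell^2e_a]>0$. Multiplication by $e_a$ deletes the $a$-th entry
of every vector. Thus $q_{Ge_a}$ is a positive multiple of a form of the type in
the lemma, in the remaining $m-1$ variables. Its parameters are $(i-1,N+1)$ in
the first case, where one factor $\one$ is counted among the $w_s$, and
$(i,N-1)$ in the second. By induction $Ge_a$ is hyperbolic, and Lemma
\ref{step} applies.
\end{proof}

\section{Newton inequalities for curvature integrals}
\begin{pro}\label{newton}
Let $P=1$, or let $P=(x-1)^i(x+1)^j$ with $0\leq i<j$ and $i+j\leq m-2$. Then
\begin{equation}\label{N}
\av{P}\av{x^2P}\leq\av{xP}^2.
\end{equation}
If equality holds for $P=1$, then $\Sigma$ is a geodesic sphere.
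\end{pro}
\begin{proof}
We take $i=j=0$ when $P=1$. Fix $\varepsilon>0$. It suffices to prove \eqref{N}
for $P_\varepsilon=(x-1+\varepsilon)^i(x+1)^j$ and then let $\varepsilon\to0$.
For symmetric $2$-tensors $B,B'$ on $\Sigma$, put
\[
q(B,B')=D\big(B,B',(\W-I+\varepsilon I)^{(i)},(\W+I)^{(j)},I^{(m-2-i-j)}\big)
=T_{abcd}B_{ac}B'_{bd},
\]
where a superscript gives the number of repetitions of an argument. The
integrals of $q(I,I)$, $q(\W,I)$ and $q(\W,\W)$ are $\av{P_\varepsilon}$,
$\av{xP_\varepsilon}$ and $\av{x^2P_\varepsilon}$.

The tensor $T$ is antisymmetric in $a,b$. The last $m-2$ arguments of $D$ are
Codazzi tensors, so the antisymmetry of the Kronecker symbol gives
$\nabla_aT_{abcd}=0$. In a principal frame, with no summation,
\[
T_{abcd}=F_{ab}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),\qquad
F_{ab}=[Fe_ae_b],
\]
where $F=(\kappa-\one+\varepsilon\one)^i(\kappa+\one)^j\one^{m-2-i-j}$.

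\smallskip
\emph{Step 1: a pointwise inequality.} The element $F$ is positive and
hyperbolic. For $P=1$ this follows directly from Lemma \ref{signature}.
Otherwise, the rescaling $e_a\mapsto e_a/(\kappa_a+1)$ takes $F$ to
$\lambda^i\one^jw^{m-2-i-j}$, where
\[
w_a=\frac1{\kappa_a+1},\qquad
\lambda_a=\frac{\kappa_a-1+\varepsilon}{\kappa_a+1},\qquad
\lambda_a+\lambda_b>\frac{2(\kappa_a\kappa_b-1)}{(\kappa_a+1)(\kappa_b+1)}\geq0
\quad(a\neq b).
\]
Since $j\geq i+1$, Lemma \ref{signature} applies again.

In particular, $F_{ab}>0$ for $a\neq b$, and $q(I,I)=q_F(\one,\one)>0$. If $v$
is the diagonal of $B$, then $q(B,I)=q_F(v,\one)$ and
$q(B,B)=q_F(v,v)-\sum_{a\neq b}F_{ab}B_{ab}^2$. So \eqref{perp} yields
\begin{equation}\label{hodge}
q(B,I)=0\quad\Longrightarrow\quad q(B,B)\leq0.
\end{equation}

\emph{Step 2: a linear equation.} The operator
$u\mapsto q(\nabla^2u,I)=\nabla_a(T_{abcb}\nabla_cu)$ is self-adjoint and
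elliptic, since its coefficient matrix has eigenvalues $\sum_bF_{ab}>0$. Its
kernel consists of the constants. Put
$\gamma=\av{xP_\varepsilon}/\av{P_\varepsilon}$. Then $q(\W-\gamma I,I)$ has
integral zero, so there is a smooth function $u$ with
$q(\nabla^2u,I)=q(\W-\gamma I,I)$. By \eqref{hodge}, the tensor
\[
B=\W-\gamma I-\nabla^2u
\]
satisfies $q(B,B)\leq0$ everywhere.

\smallskip
\emph{Step 3: integration by parts.} Write $u_a=\nabla_au$. For any symmetric
tensor field $B'$,
\[
\int_\Sigma q(\nabla^2u,B')
=-\frac12\int_\Sigma T_{abcd}\,u_c\,(\nabla_aB'_{bd}-\nabla_bB'_{ad}).
\]
For $B'=\W-\gamma I$ this vanishes by the Codazzi equation. For $B'=\nabla^2u$,
the Ricci identity shows that the expression in parentheses is
$K_{ab}(u_b\delta_{ad}-u_a\delta_{bd})$ in a principal frame. Hence
\[
\int_\Sigma q(\nabla^2u,\nabla^2u)=\int_\Sigma\sum_{a\neq b}F_{ab}K_{ab}u_a^2.
\]
Expanding $\int_\Sigma q(B,B)$, we obtain
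\begin{equation}\label{deficit}
\frac{\av{xP_\varepsilon}^2}{\av{P_\varepsilon}}-\av{x^2P_\varepsilon}
=-\int_\Sigma q(B,B)+\int_\Sigma\sum_{a\neq b}F_{ab}K_{ab}u_a^2.
\end{equation}
Both terms on the right are nonnegative, which proves \eqref{N}.

\smallskip
\emph{Step 4: equality for $P=1$.} Here $P_\varepsilon=1$ and
$F_{ab}=1/(m(m-1))$ for $a\ne b$. Thus $B$ is trace-free and
$q(B,B)=-|B|^2/(m(m-1))$. If \eqref{deficit} vanishes, then $B=0$ on $\Sigma$
and $\nabla u=0$ on $U$. So $\W=\gamma I$ on the nonempty open set $U$, and
$\gamma>1$. By continuity $U$ is also closed, whence $U=\Sigma$. Therefore
$\Sigma$ is closed and totally umbilical, so it is a geodesic sphere.
\end{proof}

\section{Monotonicity formula}
\begin{theo}\label{mono}
Let $0<2k<m$. Then $Q_k(t)$ is non-increasing along the parallel hypersurfaces
of $\Sigma$, and $Q_k'(0)<0$ unless $\Sigma$ is a geodesic sphere.
\end{theo}
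\begin{proof}
Write $\rho(P)=\av{xP}/\av{P}$. Differentiating \eqref{Qt} gives
\begin{equation}\label{dQ}
(\log Q_k)'(0)=(m-2k)\Big(\rho\big((x^2-1)^k\big)-\rho(1)\Big).
\end{equation}
Pass from $1$ to $(x^2-1)^k$ by multiplying $k$ times by $x+1$ and then $k$
times by $x-1$. By \eqref{pos}, every polynomial $P$ in this chain has
$\av{P}>0$. Every one except the last has degree at most $2k-1\leq m-2$ and is
covered by Proposition \ref{newton}. So at each step
\[
\rho\big((x\pm1)P\big)-\rho(P)
=\frac{\av{P}\av{x^2P}-\av{xP}^2}{\av{P}\av{(x\pm1)P}}\leq0,
\]
and the first step is strict unless $\Sigma$ is a geodesic sphere. By
\eqref{dQ}, $Q_k'(0)\le0$, with equality only for a geodesic sphere. Finally,
$\Sigma_t$ has nonnegative sectional curvature and its parallel hypersurfaces
are the $\Sigma_{t+s}$. The same argument on $\Sigma_t$ gives $Q_k'(t)\leq0$ for
all $t\geq0$.
\end{proof}

\section{Proof of the main theorem}
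Recall that the Schouten tensor of a metric $g$ in dimension $m\ge3$ is
\[
S_g=\frac1{m-2}\Big(\mathrm{Ric}-\frac{R}{2(m-1)}g\Big).
\]
We denote the round metric of $\Sp^m$ by $g_0$. The following case of
\cite[Theorem 1]{GW} will be needed only for odd $m$.

\begin{thmA}[Guan--Wang]
Let $0<2k<m$. Let $g$ be a smooth metric on $\Sp^m$ conformal to $g_0$, and
suppose that the eigenvalues $\lambda$ of $g^{-1}S_g$ satisfy
$\sigma_j(\lambda)>0$ everywhere for $1\leq j\leq k$. Then
\[
\int_{\Sp^m}\sigma_k(\lambda)\,d\mu_g\geq
2^{-k}C_m^k\,\omega_m^{\frac{2k}m}\vol(g)^{\frac{m-2k}m}.
\]
\end{thmA}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{limit}
\lim_{t\to\infty}Q_k(t)\geq c_k\,\omega_m^{\frac{2k}m}.
\end{equation}
The vector $Y=X+\nu$ is null and future-pointing, so $Y=e^\varphi(1,\xi)$ for a
function $\varphi$ and a map $\xi:\Sigma\to\Sp^m$. Since $dY=dX\circ(I+\W)$,
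the tensor $\hat g=e^{2\varphi}\xi^*g_0$ induced by $Y$ is positive definite.
It is the horospherical metric of $\Sigma$; see \cite{EGM}. Thus $\xi$ is a
local diffeomorphism. As $\Sigma$ is closed and connected and $\Sp^m$ is simply
connected, $\xi$ is a diffeomorphism, and we use it to identify $\Sigma$ with
$\Sp^m$.

\smallskip
\emph{Case 1: $m$ is even.} Put $s_j=\av{(x-1)^j(x+1)^{m-j}}$ for
$0\leq j\leq m/2$. These numbers are positive by \eqref{pos}, and \eqref{Qt}
gives
\[
\lim_{t\to\infty}Q_k(t)=c_k\,s_k\,s_0^{-\frac{m-2k}m}.
\]
For $1\leq j<m/2$, apply Proposition \ref{newton} to
$P=(x-1)^{j-1}(x+1)^{m-j-1}$:
\[
s_j^2-s_{j-1}s_{j+1}=4\big(\av{xP}^2-\av{P}\av{x^2P}\big)\geq0.
\]
So $\log s_j$ is concave in $j$, and
$s_k\geq s_0^{(m-2k)/m}s_{m/2}^{2k/m}$. The Gauss--Bonnet--Chern theorem
\cite{Chern} on $\Sigma\cong\Sp^m$ states that
$\int_\Sigma L_{m/2}=m!\,\omega_m$, that is, $s_{m/2}=\omega_m$. This proves
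\eqref{limit}.

\smallskip
\emph{Case 2: $m$ is odd.} Let $g_t$ be the metric of $\Sigma_t$. Since
$2e^{-t}X_t\to Y$ smoothly, $4e^{-2t}g_t\to\hat g$ smoothly. Hence $\hat g$ has
nonnegative sectional curvature. As \eqref{Q} is scale invariant,
\begin{equation}\label{hat}
\lim_{t\to\infty}Q_k(t)=\vol(\hat g)^{-\frac{m-2k}m}
\int_{\Sp^m}L_k(\hat g)\,d\mu_{\hat g}.
\end{equation}

For a metric $g$ conformal to $g_0$, the sectional curvature of a plane is the
$g$-trace of $S_g$ on that plane. In an eigenframe of $S_g$ the curvature
operator is diagonal, with $K=2\lambda\one$. By \eqref{LK},
\[
L_j=2^jc_j\,\sigma_j(\lambda)/C_m^j\qquad(2j\leq m).
\]
If $g$ has positive sectional curvature, then $L_1,\dots,L_k>0$. Theorem A
therefore applies and reads
\begin{equation}\label{conf}
\int_{\Sp^m}L_k(g)\,d\mu_g\geq c_k\,\omega_m^{\frac{2k}m}\vol(g)^{\frac{m-2k}m}.
\end{equation}

To reach $\hat g$, we use a perturbation of the kind employed by Ge, Wang and
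Wu. For $0<\tau<1$, the Schouten tensor of $e^{2\tau\varphi}g_0$ is
\begin{multline*}
\tfrac12g_0-\tau\nabla^2\varphi
+\tau^2\big(d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2g_0\big)\\
=\tau S_{\hat g}+\tfrac{1-\tau}2g_0
+\tau(1-\tau)\big(\tfrac12|d\varphi|^2g_0-d\varphi\otimes d\varphi\big),
\end{multline*}
with derivatives and norms taken with respect to $g_0$. On every plane, the
first and third terms on the right have nonnegative trace, and the second has
positive trace. So $e^{2\tau\varphi}g_0$ has positive sectional curvature and
satisfies \eqref{conf}. Letting $\tau\to1$ and using \eqref{hat}, we obtain
\eqref{limit}.

\smallskip
In both cases, Theorem \ref{mono} and \eqref{limit} give
$Q_k(0)\geq c_k\,\omega_m^{2k/m}$, which is \eqref{sob}. If equality holds, then
$Q_k$ is constant, and $\Sigma$ is a geodesic sphere by Theorem \ref{mono}.
Conversely, a geodesic sphere of radius $r$ has $L_k=c_k\sinh^{-2k}r$ and area
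$\omega_m\sinh^mr$, so it gives equality in \eqref{sob}.
\end{proof}

\end{document}
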